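\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=2cm]{geometry}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Flavour Symmetric Mass Matrices with a Democratic Diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
For arbitrary masses and mixing of three families, we prove that there is a weak basis where both quark mass matrices have three equal diagonal elements and moduli that are exactly symmetric in the first two flavours. This texture has ten parameters and admits no further general restriction. For the observed quarks it is close to the democratic matrix in both sectors. We also determine the mixing matrix of Kleppe's four-family texture.
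\end{abstract}

\section{Mass matrices in flavour space}

Quark masses and mixing are encoded in two $3\times3$ matrices $M_u$ and $M_d$, which in the Standard Model may be taken Hermitian. Their normalized eigenvectors $u_i$ and $d_j$ define the mass bases, and the mixing matrix is $V_{ij}=u_i^\dagger d_j$. A change of weak basis, $M_{u,d}\to U^\dagger M_{u,d}U$, alters the matrix elements but preserves the ten invariants
\begin{equation}\label{inv}
\Tr M_u^a,\quad \Tr M_d^a\quad(a=1,2,3),\qquad \Tr(M_u^aM_d^b)\quad(a,b=1,2).
\end{equation}
For non-degenerate spectra these are equivalent to the six masses and four independent $|V_{ij}|^2$.

Some textures restrict the invariants, while others can always be reached by a choice of $U$. The distinction is well studied for texture zeros \cite{branco}. We consider it for permutation symmetry, and ask how much of the flavour symmetry can be kept exactly, in the moduli of both matrices at once, whatever the masses and the mixing are.

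\section{Permutation symmetries}

The democratic scheme \cite{harari} starts from the matrix ${\bf N}$ whose elements all equal 1. Kleppe \cite{kleppe} breaks its symmetry in steps, through the real matrices
\[
{\bf K}=\begin{pmatrix}A&B&B\\B&A&B\\B&B&A\end{pmatrix},\qquad
{\bf K'}=\begin{pmatrix}A&B&D\\B&A&D\\D&D&A\end{pmatrix},\qquad
{\bf L}=\begin{pmatrix}A&B&D\\B&A&D\\D&D&C\end{pmatrix}.
\]
The main result of \cite{kleppe} is that two matrices of type ${\bf L}$, conjugated by diagonal phase matrices, give the Kobayashi--Maskawa form of $V$. The democratic pattern is lost on the way: the fitted up-sector has $|B|:|D|:C\approx1:10.6:395$. We shall see in Section~\ref{elements} that such a loss is unavoidable for that texture. Related textures with a $2\leftrightarrow3$ symmetry appear in \cite{koide}.

Other approaches stay close to ${\bf N}$. Rador \cite{rador} observed that hierarchical matrices have approximately equal moduli in a suitable basis. Fritzsch, Xing and Zhang \cite{fxz} reconstruct both matrices around ${\bf N}$, with terms that break the $S(2)$ symmetry of the moduli. Both diagonals can always be made constant, by applying the theorem of Parker and Fillmore \cite{parker} to $M_u+iM_d$ (see also \cite{damm}), but this gives no equality among the off-diagonal elements. One matrix can always be made circulant, and hence of type ${\bf K}$ in modulus, as recently discussed in \cite{circulant}; the other is then left as a general Hermitian matrix.

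We show that the last step, from ${\bf K'}$ to ${\bf L}$, is never needed. It is enough to give ${\bf K'}$ a phase that cannot be factored out,
\begin{equation}\label{Kphi}
{\bf K'}(A,B,D,\varphi)=\begin{pmatrix}A&Be^{i\varphi}&D\\Be^{-i\varphi}&A&D\\D&D&A\end{pmatrix},\qquad B,D\ge0 .
\end{equation}
This matrix is invariant under the exchange $1\leftrightarrow2$ combined with complex conjugation, a reflection of the kind introduced by Harrison and Scott \cite{harrison} and applied to the two quark sectors by Yang \cite{yang}.

\begin{theorem}
Let $M_u$ and $M_d$ be any Hermitian $3\times3$ matrices.

(a) There is a weak basis where
\begin{equation}\label{main}
M_u={\bf K'}(A,B,D,\varphi),\qquad
M_d=\Omega\,{\bf K'}(A',B',D',\varphi')\,\Omega^\dagger,\qquad
\Omega=\diag(e^{i\theta},e^{-i\theta},e^{i\psi}).
\end{equation}

(b) There is also a weak basis where $M_u$ is circulant, while $(M_d)_{11}=(M_d)_{22}$ and $|(M_d)_{13}|=|(M_d)_{23}|$.
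\end{theorem}

In terms of the moduli, the pair $({\bf L},{\bf L})$ of \cite{kleppe} is thus improved to $({\bf K'},{\bf K'})$, or alternatively to $({\bf K},{\bf L})$. Six equalities hold among the moduli, where the constructions just mentioned give four. To our knowledge neither statement has been established before.

Six is also the dimension of the space of weak bases modulo phases. This count does not prove the theorem, because the equations are nonlinear and we need a real solution. It does suggest that the result is optimal, which we confirm in Section~\ref{elements}.

\section{The charged fermion mass matrices}

Introduce the projectors $P_i=u_iu_i^\dagger$ and $Q_j=d_jd_j^\dagger$, and the real vector space
\[
\mathcal D=\Big\{\sum_i\alpha_iP_i+\sum_j\beta_jQ_j\ :\ \sum_i\alpha_i=\sum_j\beta_j=0\Big\}.
\]
Both parts of the theorem follow from one statement about the two mass bases.

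\begin{proposition}
For any $H_1,H_2\in\mathcal D$ there is an orthonormal basis $e_1,e_2,e_3$ with
\begin{equation}\label{basis}
|u_i^\dagger e_1|=|u_i^\dagger e_2|,\quad |d_j^\dagger e_1|=|d_j^\dagger e_2|\quad\text{for all }i,j,\qquad
e_3^\dagger H_1e_3=e_3^\dagger H_2e_3=0 .
\end{equation}
\end{proposition}

In such a basis $M_{11}=M_{22}$ and $(M^2)_{11}=(M^2)_{22}$ in both sectors, and therefore $|M_{13}|=|M_{23}|$.

For (a), let $H_1$ and $H_2$ be the traceless parts of $M_u$ and $M_d$. Then $M_{33}=\Tr M/3$, so both diagonals are constant, and a choice of phases gives (\ref{main}).

For (b), take $H_1=P_1-\frac13$ and $H_2=P_2-\frac13$. Then all $|u_i^\dagger e_k|^2=\frac13$, so $M_u$ and $M_u^2$ have constant diagonals. The off-diagonal elements of $M_u$ therefore have equal moduli, and $M_u$ is circulant after rephasing.

To prove the proposition, let $W$ be the space of traceless Hermitian matrices $X$ with $\Tr(HX)=0$ for all $H\in\mathcal D$. These are the Hermitian matrices with zero diagonal in both mass bases. Every $H\in\mathcal D$ defines a quadratic form on $W$,
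\[
q_H(X)=\Tr(HX^2).
\]
It suffices to find a nonzero $X\in W$ with
\begin{equation}\label{three}
q_{H_1}(X)=q_{H_2}(X)=0,\qquad \det X=0 .
\end{equation}
Indeed, a traceless singular $X$ is proportional to $e_1e_1^\dagger-e_2e_2^\dagger$ for some orthonormal basis, so that $X^2\propto1-e_3e_3^\dagger$. Then $X\in W$ gives the first conditions in (\ref{basis}), and the two quadratic equations give the last.

The idea is that, without a solution, the common zeros of $q_{H_1}$ and $q_{H_2}$ with positive determinant would all lie on one half of a light cone. We exhibit a finite set of such zeros that cannot do so.

\subsection{Matrices with zero diagonal in both mass bases}

\begin{lemma}\label{frame}
If all $V_{ij}\ne0$, the nine matrices $X_{ij}=i[P_i,Q_j]/|V_{ij}|$ belong to $W$, and $\sum_{ij}X_{ij}^2=4\cdot{\bf 1}$.
\end{lemma}

\begin{proof}
We have $\Tr(P_k[P_i,Q_j])=\Tr([P_k,P_i]Q_j)=0$, and likewise for $Q_k$. From $P_iQ_jP_i=|V_{ij}|^2P_i$ and $Q_jP_iQ_j=|V_{ij}|^2Q_j$ we get $X_{ij}^2=P_i+Q_j-P_iQ_j-Q_jP_i$. The sum is $(3+3-1-1){\bf 1}$.
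\end{proof}

Next consider complex matrices $\Pi$ of rank one with
\begin{equation}\label{unb}
\Tr(\Pi P_i)=\Tr(\Pi Q_j)=\tfrac13\qquad\text{for all }i,j .
\end{equation}
The Hermitian ones project on vectors that are unbiased to both mass bases. Such vectors are known to exist \cite{idel}. Their number, and the Fourier example used below, are discussed by Andersson and Bengtsson \cite{andersson}. We need the complex solutions as well.

\begin{lemma}\label{generic}
For $V$ in an open dense subset of $U(3)$ the following holds.

(i) All $V_{ij}\neq0$, $\dim\mathcal D=\dim W=4$, and the $X_{ij}$ span $W$.

(ii) The map $H\mapsto q_H$ is injective.

(iii) Equation (\ref{unb}) has exactly six solutions $\Pi_k$ of rank one. With $F_k=\Pi_k-\frac13$, the six tensors $F_k\otimes F_k$ are linearly independent.
\end{lemma}

\begin{proof}
Work in the up-quark mass basis, and for the moment let $V$ be any invertible matrix such that $V$ and $V^{-1}$ have no zero elements, with $Q_j=VP_jV^{-1}$. For $\Pi=xy^T$, the six traces in (\ref{unb}) are $x_iy_i$ and $(V^{-1}x)_j(V^Ty)_j$. Each triple sums to $\Tr\Pi$, so their equality amounts to four linear equations for $\Pi$. They are imposed on the variety $\mathbb P^2\times\mathbb P^2\subset\mathbb P^8$ of rank one matrices, which has dimension four and degree six.

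No solution has $\Tr\Pi=0$. Otherwise all $x_iy_i=0$, so $x$ or $y$ has a single nonzero component. If it is $x$, then $V^{-1}x$ has no zero component, which forces $y=0$. The other case is similar. The projective solution set thus avoids a hyperplane and is finite. By B\'ezout's theorem it has six points counted with multiplicity, which we normalize by $\Tr\Pi=1$. Symmetric polynomials in these six points are rational functions of $V$. This applies to the square of any $6\times6$ minor formed from the components of the $F_k\otimes F_k$.

Each of (i)--(iii) is therefore ensured by the non-vanishing of rational functions of $V$. Since $U(3)$ is a connected analytic manifold, it is enough to check them at one point, and we choose the Fourier matrix.

There the mass bases diagonalize $Z=\diag(1,\omega,\omega^2)$, with $\omega=e^{2\pi i/3}$, and the cyclic shift $S$. The complexification $\mathcal D_{\mathbb C}$ is spanned by $Z,Z^2,S,S^2$. The complexification $W_{\mathbb C}$ is spanned by the $Z^aS^b$ with $a,b\in\{1,2\}$, which are nonzero multiples of $[Z^a,S^b]$. This gives (i).

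Put $T_1=ZS$ and $T_2=ZS^2$, so that $W_{\mathbb C}$ is the direct sum of the planes spanned by $T_1,T_1^2$ and by $T_2,T_2^2$. The anticommutators $\{T_1^a,T_2^b\}$ are nonzero multiples of $Z^{a+b}S^{a+2b}$ and span $\mathcal D_{\mathbb C}$. Hence $q_H=0$ implies $\Tr H^2=0$, which gives (ii).

Finally, the eigenprojectors of $T_1$ and $T_2$ are six solutions of (\ref{unb}). Three of the $F_k$ lie in each plane, and no two are proportional, so their tensor squares are independent. This gives (iii).
\end{proof}

The $F_k$ belong to $W_{\mathbb C}$, and Hermitian conjugation permutes them. Since $\Pi_k^2=\Pi_k$,
\begin{equation}\label{Fk}
F_k^2=\tfrac13F_k+\tfrac29,\qquad q_H(F_k)=0\ \text{ for all }H\in\mathcal D,\qquad \det F_k=\tfrac2{27}.
\end{equation}

We call a quadratic form Lorentzian if its signature is $(+,-,-,-)$. Its light cone has two halves, and two non-proportional null vectors in the same half have a positive scalar product.

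\begin{lemma}\label{cone}
Let $V$ be as in Lemma~\ref{generic}. At least four of the $F_k$ are Hermitian. If $q_H$ is Lorentzian, the Hermitian $F_k$ do not all lie in the same half of its light cone.
\end{lemma}

\begin{proof}
The symmetric tensors over $W_{\mathbb C}$ form a space of dimension ten. By (ii), the forms $q_H$ define four independent linear functionals on it. By (iii) and (\ref{Fk}), the $F_k\otimes F_k$ are a basis of their common kernel. Lemma~\ref{frame} shows that $\sum X_{ij}\otimes X_{ij}$ is in this kernel, so
\begin{equation}\label{expand}
\sum_{ij}X_{ij}\otimes X_{ij}=\sum_{k=1}^6\lambda_k\,F_k\otimes F_k .
\end{equation}
By uniqueness, $\lambda_k$ is real when $F_k$ is Hermitian, and conjugate matrices have conjugate coefficients. Replacing tensor products by matrix products gives $4\cdot{\bf 1}=\sum_k\lambda_k(\frac13F_k+\frac29)$. Its trace and traceless parts are
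\begin{equation}\label{moments}
\sum_k\lambda_k=18,\qquad \sum_k\lambda_kF_k=0 .
\end{equation}
For a real number $a$ and a real linear functional $\ell$ on $W$, equations (\ref{expand}) and (\ref{moments}) yield
\[
\sum_k\lambda_k\big(a+\ell(F_k)\big)^2=18a^2+\sum_{ij}\ell(X_{ij})^2 .
\]
By (i), the right side is positive definite on the five-dimensional space of pairs $(a,\ell)$.

Let $r$ be the number of Hermitian $F_k$ with $\lambda_k>0$, and $c$ the number of conjugate non-Hermitian pairs. Each pair contributes a difference of two real squares to the left side. Hence $r+c\ge5$, while $r+2c\le6$. Only two cases remain: $c=0$ with $r\ge5$, and $c=1$ with $r=4$. This proves the first claim.

Suppose now that the Hermitian $F_k$ lie in one half of the light cone of $q_H$. No two are proportional, by (iii). Any combination $Y$ of at least two of them with positive coefficients then has $q_H(Y)>0$.

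If $c=0$, label the matrices so that $\lambda_1,\dots,\lambda_5>0$. By (\ref{moments}), $Y=\sum_{k\le5}\lambda_kF_k=-\lambda_6F_6$ is null, a contradiction.

If $c=1$, let $F_6=F_5^\dagger$ and write $\lambda_5F_5=Y_1+iY_2$ with $Y_1,Y_2\in W$. Since $q_H(F_5)=0$, the vectors $Y_1$ and $Y_2$ are $q_H$-orthogonal and $q_H(Y_1)=q_H(Y_2)$. A Lorentzian form is not positive definite on any plane, so $q_H(Y_1)\le0$. But $Y=\sum_{k\le4}\lambda_kF_k=-2Y_1$, again a contradiction.
\end{proof}

\subsection{Existence of the symmetric basis}

The next lemma is a consequence of the classical description of the intersection of two real quadrics (see \cite{tu}). We include a proof.

\begin{lemma}\label{pencil}
Let $q_1,q_2$ be quadratic forms on $\mathbb R^4$ such that $\det(sq_1+tq_2)$ has four distinct roots in $\mathbb{CP}^1$. Suppose that the set $\Gamma$ of their nonzero common zeros is not empty, and that $f$ is a continuous odd function without zeros on $\Gamma$. Then some real combination of $q_1$ and $q_2$ is Lorentzian and has all points of $\Gamma$ with $f>0$ in one half of its light cone.
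\end{lemma}

\begin{proof}
We may replace $q_1,q_2$ by independent real combinations, and so assume $q_1$ invertible. The eigenvectors of $q_1^{-1}q_2$ are orthogonal for both forms. They give a real coordinate $x_j$ for each real eigenvalue and a complex coordinate $w_l$ for each conjugate pair, with
\[
(q_1,q_2)=\sum_jc_jx_j^2+\sum_lL_l(w_l^2).
\]
Here the vectors $c_j\in\mathbb R^2$ are pairwise independent, and the $L_l:\mathbb C\to\mathbb R^2$ are invertible real linear maps.

\emph{No real root.} On $\Gamma$ we have $w_2^2=-L_2^{-1}L_1(w_1^2)\neq0$. Rotate $w_1$ by $\pi$. Then $w_2^2$ winds once around the origin, so $w_2$ continues to $-w_2$. This is a path in $\Gamma$ from a point to its negative, along which $f$ must vanish. The case is therefore excluded.

\emph{Two real roots.} The equations can be written $x_1^2=\alpha(w^2)$, $x_2^2=\beta(w^2)$, with independent real linear functionals $\alpha,\beta$. Rescale $w=\xi+i\eta$ so that $(\alpha+\beta)(w^2)=\re w^2$. Then $\xi^2-\eta^2-x_1^2-x_2^2$ is a Lorentzian combination of $q_1,q_2$. Every $(x_1,x_2)\neq0$ determines $w^2$, with positive real part, and hence a unique $w$ with $\xi>0$. The part of $\Gamma$ with $\xi>0$ is thus a continuous graph over the punctured plane, and is connected. So $f$ has one sign there, and the opposite sign for $\xi<0$.

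\emph{Four real roots.} Put $y_j=x_j^2$. The solutions of $\sum c_jy_j=0$ form a plane, and a nonzero solution has at most one vanishing component. The non-negative solutions therefore fill a sector, whose edges we may label $y_1=0$ and $y_2=0$. The equations become
\[
x_3^2=ax_1^2+bx_2^2,\qquad x_4^2=cx_1^2+dx_2^2,\qquad a,b,c,d>0 .
\]
Thus $\Gamma$ has four connected components, labelled by the signs of $x_3$ and $x_4$. Since $f$ is odd, its sign is that of $\pm x_3$ or of $\pm x_4$, say the former. For small $\epsilon>0$ the combination
\[
x_3^2-(a-\epsilon c)x_1^2-(b-\epsilon d)x_2^2-\epsilon x_4^2
\]
is Lorentzian, and the halves of its light cone are $x_3>0$ and $x_3<0$.
\end{proof}

\begin{proof}[Proof of the proposition]
The data are $V$ and the coefficients $\alpha_i,\beta_j$ of $H_1$ and $H_2$. Since orthonormal bases form a compact set, the data for which (\ref{basis}) can be solved form a closed set. It is enough to treat a dense set of data.

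We first check that $\det(sq_{H_1}+tq_{H_2})$ has distinct roots for an open dense set of data. Where $\dim\mathcal D=4$, the orthogonal projection on $W$ depends rationally on the real and imaginary parts of $V$. The discriminant of this quartic, computed in an orthonormal basis of $W$, is then a rational function of the data, and one example suffices. Take the eigenbases of
\[
H_1=\begin{pmatrix}1&0&1\\0&1&1\\1&1&-2\end{pmatrix},\qquad
H_2=\begin{pmatrix}0&2&1\\2&0&-1\\1&-1&0\end{pmatrix}
\]
as mass bases. The matrices ${\bf 1},H_1,H_1^2,H_2,H_2^2$ are independent, and span the real symmetric matrices with equal $11$ and $22$ elements. So $W$ consists of the matrices $X_{ab}=i\epsilon_{abc}n_c+\tau\diag(1,-1,0)_{ab}$ with real $n$ and $\tau$. For $H=sH_1+tH_2$ we find $q_H=-n^THn-H_{33}\tau^2$, with determinant
\[
H_{33}\det H=4s\,(2s^3-2s^2t-3st^2+2t^3).
\]
For $s=1$ the cubic factor takes the values $-1,2,-1,2$ at $t=-1,0,1,2$. With $s=0$ this gives four distinct roots.

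Now take data with distinct roots and with $V$ as in Lemma~\ref{generic}. By (\ref{Fk}) and Lemma~\ref{cone}, the set $\Gamma$ of nonzero common zeros of $q_{H_1}$ and $q_{H_2}$ is not empty: it contains all the Hermitian $F_k$, and these have positive determinant. If the odd function $\det X$ had no zero on $\Gamma$, Lemma~\ref{pencil} would put them all in one half of the light cone of a Lorentzian $q_H$. This contradicts Lemma~\ref{cone}, so (\ref{three}) has a nonzero solution.
\end{proof}

The proof does not give the basis in closed form. It reduces its determination to the intersection (\ref{three}) of two quadrics and a cubic in projective three-space, which generically has at most twelve isolated points.

\section{The mixing matrix}

In the basis $(e_1+e_2)/\sqrt2$, $i(e_1-e_2)/\sqrt2$, $e_3$, the matrix (\ref{Kphi}) becomes real,
\[
\begin{pmatrix}A+B\cos\varphi&B\sin\varphi&\sqrt2D\\B\sin\varphi&A-B\cos\varphi&0\\\sqrt2D&0&A\end{pmatrix}=O\,\diag(m_1,m_2,m_3)\,O^T .
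\]
The numbers $x_k=m_k-A$ are the roots of
\begin{equation}\label{cubic}
x^3-(B^2+2D^2)x-2BD^2\cos\varphi=0 .
\end{equation}
The $k$th column of the orthogonal matrix $O$ is proportional to
\[
\big(x_k(x_k+B\cos\varphi),\ x_kB\sin\varphi,\ \sqrt2D(x_k+B\cos\varphi)\big)^T
\]
whenever this vector is nonzero. In the same basis $\Omega$ is a rotation and a single phase, so
\begin{equation}\label{V}
V=O_u^T\begin{pmatrix}\cos\theta&-\sin\theta&0\\\sin\theta&\cos\theta&0\\0&0&e^{i\psi}\end{pmatrix}O_d .
\end{equation}
By the theorem, (\ref{V}) covers every mixing matrix up to rephasing, for any prescribed masses. It is real for $\psi=0,\pi$, so $\varphi$ and $\varphi'$ do not by themselves violate CP.

\subsection{The mass matrix elements}\label{elements}

We use the masses at the $M_Z$ scale quoted in \cite{kleppe},
\[
(m_u,m_c,m_t)=(0.0017,\ 0.62,\ 171)\ \text{GeV},\qquad (m_d,m_s,m_b)=(0.003,\ 0.054,\ 2.9)\ \text{GeV},
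\]
and the following ranges, which contain the fitted values in \cite{pdg}:
\[
0.22<|V_{us}|,|V_{cd}|<0.23,\quad 0.039<|V_{cb}|,|V_{ts}|<0.043,\quad |V_{ub}|<0.004,\quad |V_{td}|<0.009 .
\]
Unitarity then gives $|V_{tb}|>0.99$.

\paragraph{The texture is nearly democratic.}
The trace gives $A=(m_1+m_2+m_3)/3$. The $2\times2$ principal submatrices of (\ref{Kphi}) have eigenvalues $A\pm B$ and $A\pm D$, so interlacing gives
\[
m_1\le A-B\le m_2,\qquad m_1\le A-D\le m_2 .
\]
Put $3\rho^2=B^2+2D^2$. The trigonometric solution of (\ref{cubic}) gives $BD^2\cos\varphi=\rho^3\cos\varphi_0$, where
\[
\tan\frac{\varphi_0}3=\frac{\sqrt3\,(m_2-m_1)}{2m_3-m_1-m_2}.
\]
The inequality of arithmetic and geometric means gives $BD^2\le\rho^3$, so $|\varphi|\le\varphi_0$ whenever $\varphi_0<\pi/2$. Every basis of type (\ref{main}) therefore has
\[
0.989<\frac BA,\frac DA<1,\quad|\varphi|<0.0095,\qquad\qquad 0.945<\frac{B'}{A'},\frac{D'}{A'}<1,\quad|\varphi'|<0.047 .
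\]

The two matrices are also close to ${\bf N}$ with a common choice of phases. Rephase the weak basis so that $u_3$ has non-negative components $\sqrt{p_k}$. Then $A=m_tp_k+\mu_k(1-p_k)$ with $m_u\le\mu_k\le m_c$, whence
\[
|3p_k-1|=\frac{|m_u+m_c-2\mu_k|}{m_t-\mu_k}\le\varepsilon,\qquad\varepsilon=\frac{m_c-m_u}{m_t-m_c}.
\]
So $u_3$ is within $\varepsilon$ of $(1,1,1)^T/\sqrt3$, and $\|P_3-{\bf N}/3\|\le\varepsilon$ in the operator norm. Using $\|Q_3-P_3\|=\sqrt{1-|V_{tb}|^2}$, we obtain
\[
\Big\|\frac{M_u}{m_t}-\frac{\bf N}3\Big\|\le\frac{m_c}{m_t}+\varepsilon<0.008,\qquad
\Big\|\frac{M_d}{m_b}-\frac{\bf N}3\Big\|\le\frac{m_s}{m_b}+\varepsilon+\sqrt{1-|V_{tb}|^2}<0.07 .
\]

\paragraph{The texture with factorized phases is not.}
A real matrix ${\bf L}$ has the eigenvector $(1,-1,0)^T$. In the texture of \cite{kleppe}, $e_3$ is therefore orthogonal to some $u_i$ and some $d_j$. If $i=3$ or $j=3$, then $|u_3^\dagger e_3|^2\le1-|V_{tb}|^2<0.002$. Otherwise, with $l$ the element of $\{1,2\}$ different from $i$,
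\[
|u_3^\dagger e_3|^2=\frac{|V_{lj}|^2}{|V_{lj}|^2+|V_{3j}|^2}>0.96 .
\]
For all nine assignments of the eigenvalues, $(M_u)_{33}$ is thus below $0.006\,m_t$ or above $0.96\,m_t$, far from the democratic value $m_t/3$.

\paragraph{No more symmetry is possible.}
The texture (\ref{main}) has ten parameters. A non-trivial analytic relation confines them to a set of measure zero in $\mathbb R^{10}$. The image of this set under the smooth map to the invariants (\ref{inv}) also has measure zero, whereas the possible values of the invariants fill a set with interior points. Any such relation therefore fails for almost all masses and mixings. The texture itself predicts nothing, but every further restriction of it does.

The two natural restrictions, $B=D$ and $B'=D'$, are excluded by the data. If $B=D$, then $M_u$ is circulant after rephasing, and the $u_i$ are the Fourier vectors in some order. With $h_{ij}=u_i^\dagger M_du_j$, labelled in that order,
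\[
(M_d)_{kk}=\tfrac13\Tr M_d+\tfrac23\re\big[\omega^{-k}(h_{12}+h_{23}+h_{31})\big].
\]
A constant diagonal requires $h_{12}+h_{23}+h_{31}=0$, so the three moduli must form a triangle. For $i\neq j$ we have
\[
h_{ij}=(m_s-m_d)V_{is}V_{js}^*+(m_b-m_d)V_{ib}V_{jb}^*,
\]
and the ranges above give $|h_{ct}|>109$ MeV, but $|h_{uc}|+|h_{ut}|<25$ MeV. For $B'=D'$ the same argument applies to $h'_{ij}=d_i^\dagger M_ud_j$, with $|h'_{sb}|>6.5$ GeV, but $|h'_{ds}|+|h'_{db}|<1.8$ GeV.

\section{Four families}

A sequential fourth family is now excluded by Higgs data \cite{eberhardt}. We nevertheless settle the question left open in \cite{kleppe}, where the phases and the mixing matrix were not worked out for
\[
{\bf L}_4=\begin{pmatrix}A&B&D&E\\B&A&D&E\\D&D&C_3&E\\E&E&E&C_4\end{pmatrix}.
\]
We take the elements real, and set $M_u={\bf L}_4$ and $M_d=\Omega{\bf L}'_4\Omega^\dagger$ with $\Omega=\diag(e^{i\theta},e^{-i\theta},e^{i\psi_3},e^{i\psi_4})$.

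In the basis $(e_1-e_2)/\sqrt2$, $(e_1+e_2)/\sqrt2$, $e_3$, $e_4$, the matrix ${\bf L}_4$ splits into $m_1=A-B$ and a real symmetric block $T$ with indices $2,3,4$. Here the masses need not be labelled by size. The only restriction on $T$ is $T_{24}=\sqrt2\,T_{34}$.

Write $T=O\diag(m_2,m_3,m_4)O^T$, denote the rows of $O$ by $v^T,w_3^T,w_4^T$, and use primes for the down-sector. With $c=\cos\theta$ and $s=\sin\theta$, the matrix $\Omega$ acts on the first two basis vectors as $\left(\begin{smallmatrix}c&is\\is&c\end{smallmatrix}\right)$. Multiplying the last three rows and columns of the mixing matrix by $-i$, we get
\begin{equation}\label{V4}
V=\begin{pmatrix}c&s\,v'^T\\s\,v&Y-c\,vv'^T\end{pmatrix},\qquad Y=-\sum_{k=3,4}e^{i\psi_k}w_kw_k'^T .
\end{equation}

Conversely, let $V$ be any unitary $4\times4$ matrix without zero elements, rephased so that its first row and column are positive. These fix $c$, $s$ and the unit vectors $v,v'$, and the remaining block defines $Y$. Unitarity gives $Yv'=0$ and $Y^Tv=0$, and makes $Y$ a unitary map from $v'^\perp$ to $v^\perp$. On $v^\perp$, the matrix $YY^T$ is symmetric and unitary, so its real and imaginary parts commute and it has real orthonormal eigenvectors $w_3,w_4$. Write the eigenvalues as $e^{2i\psi_k}$. Then the vectors $w_k'=-e^{-i\psi_k}Y^Tw_k$ are real and orthonormal, and $V$ has the form (\ref{V4}). Orthogonal decompositions of this kind are known; see Appendix B of \cite{seesaw}.

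It remains to impose the restriction on $T$ and $T'$. The texture reproduces given masses and such a $V$ if and only if, for some labelling of the quarks and some decomposition (\ref{V4}),
\begin{equation}\label{sum}
\Big|\sum_{i=2}^4m_iv_iw_{4i}\Big|=\sqrt2\,\Big|\sum_{i=2}^4m_iw_{3i}w_{4i}\Big|,\qquad
\Big|\sum_{i=2}^4m'_iv'_iw'_{4i}\Big|=\sqrt2\,\Big|\sum_{i=2}^4m'_iw'_{3i}w'_{4i}\Big| .
\end{equation}
Absolute values suffice because the sign of $w_3$, or of $w_3'$, can be reversed by shifting $\psi_3$ by $\pi$. The two relations account for the difference between the 15 parameters of the texture and the 17 observables of four families.

Our proof of the theorem is specific to three families. Whether constant diagonals and $S(2)$ symmetric moduli can always be combined for four or more is not settled here.

\end{document}
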